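\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\Teich}{\operatorname{\mathsf{Teich}}}
\newcommand{\Tmin}{\Teich_z^{\mathsf{min}}}
\newcommand{\Tplus}{\Teich_z^{+}}
\newcommand{\Per}{\operatorname{\mathsf{Per}}}
\newcommand{\Perspace}{\operatorname{\mathbb P\mathsf{er}}}
\newcommand{\Kah}{\operatorname{Kah}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
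\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\par\smallskip{\bf Step #1:\ }}
\newcommand{\done}{~$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf MBM loci and holomorphic vector fields\\[3mm]
in families of hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The full MBM locus of a wall $z^\bot$ of the K\"ahler cone of a
hyperk\"ahler manifold is the union of the rational curves whose class is
a multiple of $z$. Amerik and Verbitsky showed that its embedded
topological type is the same for all deformations which have this wall and
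non-maximal Picard number. We give a simpler proof, which yields a
diffeomorphism and allows any Picard number. Moser's argument shows that
the locus can jump only at isolated non-projective points. An elementary
recurrence lemma, proved here, excludes such points. We use neither
Ratner's theorem, nor stratification theory, nor the deformation theory of
singular symplectic varieties. The recurrence step needs $b_2>5$, as do the
proofs of Amerik and Verbitsky; for $b_2\leq 5$ we replace it by a theorem
of Hacon and Xie.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Walls of the K\"ahler cone and MBM loci}

Let $M$ be a {\bf hyperk\"ahler manifold of maximal holonomy}: a simply
connected compact K\"ahler manifold whose holomorphic 2-forms are the
multiples of one symplectic form. Let $q$ be its Bogomolov-Beauville-Fujiki
form. We place the class of a curve $C$ in $H^2(M,\Q)$ by the rule
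$q(\beta,[C])=\beta\cdot C$. Let $\Teich$ be the connected component of the
Teichm\"uller space which parametrizes the hyperk\"ahler deformations
$(M,I)$ of $M$.

Fix $z\in H_2(M,\Z)$ with $q(z,z)<0$. The complex structures for which $z$
has type $(1,1)$ form a smooth hypersurface $\Teich_z\subset\Teich$. Its
subset $\Tmin$ consists of those $I$ for which $z$ is positive on the
K\"ahler cone and $z^\bot$ contains a {\bf wall} of this cone, that is, a
face of codimension one. For $I\in\Tmin$, the rational curves with class
proportional to $z$, together with their degenerations, sweep out the
{\bf full MBM locus} $Z_I\subset (M,I)$.

\subsection{Earlier work on deformations of MBM loci}

Amerik and Verbitsky \cite{AV1} discovered that the pairs $(M,Z_I)$ are
homeomorphic for all $I\in\Tmin$ of non-maximal Picard number. Their
argument rests on two large theories. Thom-Mather theory makes the family
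topologically trivial away from an analytic subset of the base. Ratner's
orbit closure theorem, applied first to the period space and then to
horocycles as in \cite{V2}, shows that monodromy orbits leave this subset.

In \cite{AV2} they obtained a real analytic isomorphism, for all Picard
numbers, from the work of Bakker and Lehn \cite{BL}. There $Z_I$ is
contracted for every $I$, again by means of Ratner's theorem, and the
resulting singular symplectic varieties are shown to deform locally
trivially. Both proofs require $b_2(M)>5$. This hypothesis is absent from
the main statement of \cite{AV1}, but it is used in the proof and is added
in \cite{AV2}. The contractions can now also be taken from the
transcendental base point free theorem of Hacon and Xie \cite{HX}, which is
proved by an induction involving the K\"ahler minimal model program.

\subsection{The main result and the method}

We prove the theorem of Amerik and Verbitsky in the following form.

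\begin{theorem}\label{main}
Let $M$ be a hyperk\"ahler manifold of maximal holonomy, and let
$z\in H_2(M,\Z)$ satisfy $q(z,z)<0$. For any $I,I'\in\Tmin$, some
diffeomorphism of $M$ maps $Z_I$ onto $Z_{I'}$.
\end{theorem}

\begin{remark}
For $b_2>5$, which is the range of \cite{AV1,AV2} and includes all known
examples, we quote only standard published results. If $b_2\leq 5$, one
step fails, and we quote the preprint \cite{HX} in its place (Subsection
\ref{closing}). We have no elementary substitute in that case.
\end{remark}

The proof follows Ehresmann: we lift vector fields from the base to vector
fields tangent to the loci. The points of the base over which local
holomorphic lifts are missing form a monodromy-invariant analytic set $P$
(Section \ref{sec-discr}). Three facts show that $P$ does not meet $\Tmin$.
\begin{enumerate}
\item If $z$ can be contracted, the relative symplectic form is exact near
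each fibre of the contraction, and a primitive gives the lifts
(Subsection \ref{sec-moser}).
\item Every holomorphic disc through a point of $\Tmin$ contains projective
points where $z$ can be contracted. So the points of $P\cap\Tmin$ are
isolated in $P$; they are also non-projective (Subsection \ref{sec-proj}).
\item The orbit of a non-projective point of $\Tmin$ accumulates somewhere
(Section \ref{sec-orbits}). The isolated points of an analytic set cannot
do so.
\end{enumerate}
The gain comes from the reduction to isolated points. After it, there is no
need to know what orbit closures look like, and Ratner's theorem gives way
to half a page about polynomials of bounded degree. We also do not use the
boundedness of MBM classes, whose usual proof depends on Ratner theory.

This reduction appears to be new, but its ingredients are not. Playing
monodromy against an analytic subset is the idea of \cite{AV1}, and
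horocycles in the K\"ahler cone come from \cite{V2}. Fact 1 is a form of
the local triviality found in \cite{BL} and globalized in \cite{AV2}. Our
proof of it is Moser's argument \cite{Mo}, in the spirit of \cite{KV} and
of Kaledin's result \cite{Kal} that the symplectic form is formally exact
along a fibre of a resolution. Fact 2 combines the usual density argument
for projective points (see \cite{Og}) with the cone theorem, which was
applied to walls in \cite{HT}. The recurrence lemma is due to Margulis
\cite{Marg}, and we prove it by the method of flags used by Margulis, Dani
and Kleinbock (see \cite{KlM}).

\section{Hyperk\"ahler manifolds and their periods}

\subsection{The K\"ahler cone and the Torelli theorem}

Put $\Lambda=H^2(M,\Z)$ and $H=\Lambda\otimes\R$; the signature of $q$ is
$(3,b_2-3)$. We ignore torsion in $H_2(M,\Z)$ and assume, as we may, that
$z$ is primitive there. Nothing in Theorem \ref{main} changes if we
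identify complex structures related by a biholomorphism acting trivially on
$\Lambda$. So from now on $\Teich$ is a connected component of the moduli
space of marked manifolds. It is a complex manifold, in general not
Hausdorff.

\begin{definition}
The {\bf monodromy group} $\Gamma$ is the stabilizer of this component in
$O(\Lambda)$, which acts by changing the marking. Let $\Gamma_z$ be the
stabilizer of $z$ in $\Gamma$. The {\bf positive cone} $\Pos(I)$ is the
component of $\{\beta\in H^{1,1}_\R(M,I)\mid q(\beta,\beta)>0\}$ containing
the K\"ahler cone $\Kah(I)$. The {\bf period} of $I$ is the point
$\Per(I)=H^{2,0}(M,I)$ of
\[
\Perspace=\{[\sigma]\in\mathbb P(H\otimes\C)\mid
q(\sigma,\sigma)=0,\ q(\sigma,\bar\sigma)>0\}.
\]
\end{definition}

\begin{theorem}[Bogomolov, Kodaira-Spencer; see \cite{H1}]\label{local}
The map $\Per$ is a local biholomorphism. A small ball in $\Teich$ carries
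a family which is a universal deformation of each of its fibres. The
K\"ahler classes form an open subset of the bundle with fibres
$H^{1,1}_\R(M,I)$.
\end{theorem}

\begin{theorem}[Huybrechts \cite{H1,H2}, Boucksom \cite{Bo}]\label{cone}
\leavevmode
\begin{description}
\item[(i)] A class in $\Pos(I)$ is K\"ahler if and only if it is positive
on all curves.
\item[(ii)] If a class in $\Pos(I)$ is rational, then $(M,I)$ is projective
and the class is big.
\end{description}
\end{theorem}

\begin{theorem}[Huybrechts \cite{H1}, Verbitsky \cite{V1}, Markman
\cite{Mark}]\label{torelli}
\leavevmode
\begin{description}
\item[(i)] The period map is onto. The cone $\Pos(I)$ depends only on
$p=\Per(I)$, and does so continuously. The K\"ahler cones of the points of
$\Per^{-1}(p)$ are pairwise disjoint, and their union is dense in the
positive cone (see Sections 4 and 5 of \cite{Mark}, especially Theorem
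5.16).
\item[(ii)] The group $\Gamma$ has finite index in $O(\Lambda)$.
\end{description}
\end{theorem}

\subsection{The spaces $\Tplus$ and $\Tmin$}

It is easier to work over a space somewhat larger than $\Tmin$.

\begin{definition}
Let $\Tplus$ be the open set of those $I\in\Teich_z$ which have a K\"ahler
class $\omega$ with $q(\omega,z)>0$. It contains $\Tmin$.
\end{definition}

\begin{claim}\label{connected}
The manifold $\Tplus$ is connected.
\end{claim}

\pf By Theorems \ref{local} and \ref{torelli}, $\Per$ is an open map from
$\Tplus$ onto $\Perspace\cap z^\bot$. The target is connected: it is the
space of oriented positive planes in a space of signature $(3,b_2-4)$.

For a dense set of periods in the target, every rational $(1,1)$-class is
proportional to $z$. If $I\in\Tplus$ has such a period, then $\Kah(I)$
contains the half of $\Pos(I)$ where $z$ is positive (Theorem \ref{cone}).
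Hence such a period has only one preimage in $\Tplus$. If $\Tplus$ were a
disjoint union of two non-empty open sets, their images would overlap in an
open set, and one of these periods would have two preimages.\done

For $I\in\Teich_z$, put
\[
E_I=H^{1,1}_\R(M,I)\cap z^\bot,\qquad
K_I=\{\beta\in E_I\mid \beta\cdot C\geq 0\text{ for all curves }C\}.
\]
The space $E_I$ has signature $(1,b_2-4)$. The class of a curve is a
rational combination of $z$ and an element of $\Lambda\cap E_I$. Therefore
\begin{equation}\label{transl}
K_I+h=K_I\quad\text{for every $h\in E_I$ orthogonal to $\Lambda\cap E_I$.}
\end{equation}
For $I\in\Tmin$, let $W_I$ be the {\bf open wall}, the interior of
$\overline{\Kah(I)}\cap E_I$ in $E_I$. It is non-empty, and it equals
$\Pos(I)\cap\operatorname{Int}K_I$ by Theorem \ref{cone}.

\begin{remark}\label{wall}
Let $\alpha\in W_I$. An effective 1-cycle $C$ with $\alpha\cdot C\leq 0$ is
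non-negative on a neighbourhood of $\alpha$ in $E_I$. So it vanishes on
$E_I$, and $[C]$ is a multiple of $z$. In particular, if the class of an
effective cycle is a multiple of $z$, the same holds for its components.

Moreover, $\alpha-\eta z$ is K\"ahler for small $\eta>0$. Indeed, after
scaling, a K\"ahler class has the form $\beta-z$ with $\beta\in E_I$, and
$\alpha-\eta z=(\alpha-\eta\beta)+\eta(\beta-z)$ is the sum of a nef class
and a K\"ahler class.
\end{remark}

\section{Loci of curves and their discriminant}\label{sec-discr}

Let $\pi:\cX\to B$ be the universal family over a small ball
$B\subset\Tplus$, with coordinates $t_1,\dots,t_d$. Since the fibres are
K\"ahler, the standard compactness results for cycles apply.

\begin{theorem}[Barlet \cite{Ba}, Fujiki \cite{Fu}, Gromov \cite{Gr}]
\label{barlet}
The effective 1-cycles of a fixed class in the fibres of $\pi$ form an
analytic family, whose parameter space is proper over $B$. In this family,
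a limit of rational curves is a union of rational curves.
\end{theorem}

\begin{remark}\label{bounded}
Let $I_k\to I$ in $B$, and let $\omega_k\in\Kah(I_k)$ converge to a class
in $\Kah(I)$. Suppose that $C_k$ are effective 1-cycles on $(M,I_k)$ with
$\omega_k\cdot C_k$ bounded. By Theorem \ref{local}, $C_k$ is non-negative
on a ball of fixed radius around $\omega_k$ in $H^{1,1}_\R(M,I_k)$, so the
classes $[C_k]$ are bounded. Hence a subsequence of the $C_k$ has constant
class and converges to an effective cycle on $(M,I)$.
\end{remark}

Fix an integer $N\geq1$. For $I\in\Tplus$, let $Z^N_I$ be the union of the
supports of all effective 1-cycles of classes $z,2z,\dots,Nz$ on $(M,I)$.
We shall see in Subsection \ref{sec-proof} that $Z_I^N=Z_I$ when
$I\in\Tmin$ and $N$ is large. By Theorem \ref{barlet} and Remmert's proper
mapping theorem, the sets $Z^N_I$, $I\in B$, are the fibres of a closed
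analytic subset $\cZ\subset\cX$. A holomorphic vector field is called
{\bf tangent to} $\cZ$ if it preserves the reduced ideal sheaf $\mathcal J$
of $\cZ$.

\begin{definition}
A point $I\in B$ is {\bf regular} if, near each point of $\pi^{-1}(I)$,
each $\partial/\partial t_j$ lifts to a holomorphic vector field tangent to
$\cZ$. The {\bf discriminant} $P=P_N\subset\Tplus$ is the set of points
which are not regular.
\end{definition}

\begin{proposition}\label{discr}
The discriminant is a closed, $\Gamma_z$-invariant analytic subset of
$\Tplus$. On its complement, the diffeomorphism type of the pair
$(M,Z_I^N)$ is locally constant.
\end{proposition}

\pf Regularity depends only on the complex manifold $(M,I)$ and the class
$z$, so $P$ is well defined and $\Gamma_z$-invariant. The vector fields
tangent to $\cZ$ form a coherent sheaf $\mathcal D$, the kernel of
$T\cX\to\mathcal Hom(\mathcal J,\cO_\cX/\mathcal J)$. The set $P\cap B$ is
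the image under $\pi$ of the support of the cokernel of
$\mathcal D\to\pi^*TB$. It is closed and analytic by Remmert's theorem.

Over $B\setminus P$, take the real parts of local lifts of a constant
vector field and glue them by a partition of unity. This gives a smooth
lift $\xi$. If $g=(g_1,\dots,g_m)$ generates $\mathcal J$ locally, then
$\xi g=Ag$ for a smooth matrix $A$. Along a trajectory of $\xi$, the vector
$g$ thus solves a linear differential equation, and it vanishes identically
if it vanishes once. So the flow of $\xi$ preserves $\cZ$. As $\pi$ is
proper, these flows identify nearby fibres.\done

\section{Birational contractions and the discriminant}

\subsection{Moser's argument near a contracted fibre}\label{sec-moser}

\begin{definition}
Let $I\in\Tplus$ and $X=(M,I)$. A {\bf contraction of} $z$ is a
bimeromorphic morphism $f:X\to Y$ onto a normal compact complex space, with
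projective fibres, which contracts an effective 1-cycle if and only if its
class is a multiple of $z$.
\end{definition}

\begin{proposition}\label{moser}
If $(M,I)$ admits a contraction of $z$, then $I\notin P$.
\end{proposition}

\pstep Centre the coordinates of $B$ at $I$, and fix a fibre
$F=f^{-1}(y)\subset X\subset\cX$. For a sheaf $\mathcal G$ on $\cX$, we
write $H^i(F,\mathcal G)$ for the limit of its cohomology over the
neighbourhoods of $F$. We first show that $H^1(F,\cO_\cX)=0$.

The canonical bundle of $X$ is trivial, so Grauert-Riemenschneider
vanishing \cite{Ta} gives $R^if_*\cO_X=0$ for $i>0$. A morphism of compact
complex spaces with $f_*\cO_X=\cO_Y$ and $R^1f_*\cO_X=0$ extends to a
morphism from any small deformation of $X$ to a deformation of $Y$
\cite[Proposition 11.4]{KM1}. After shrinking $B$, we get a proper map
$\cX\to\cY$ over $B$ which extends $f$.

Let $\cX_j=\{t_{j+1}=\dots=t_d=0\}$, so that $\cX_0=X$ and $\cX_d=\cX$. By
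Grauert's coherence theorem, $H^1(F,\cO_{\cX_j})$ is a finitely generated
$\cO_{\cY,y}$-module. It is zero for $j=0$. Nakayama's lemma and the exact
sequences
\[
H^1(F,\cO_{\cX_j})\xrightarrow{\ t_j\ }H^1(F,\cO_{\cX_j})
\longrightarrow H^1(F,\cO_{\cX_{j-1}})
\]
show by induction that it is zero for all $j$.

\step2 Every class orthogonal to $z$ restricts to zero in $H^2(F,\C)$. It
suffices to check this for an integral class. Since $H^2(F,\cO_X)=0$, its
restriction is the Chern class of a line bundle defined near $F$ in $X$.
This bundle has degree zero on each curve in $F$. A numerically trivial
line bundle on a projective scheme has a power which is algebraically
equivalent to zero \cite[1.4.38]{La}, so its Chern class is torsion.

\step3 Let $\Omega\in H^0(\cX,\Omega^2_{\cX/B})$ be a relative holomorphic
symplectic form, and let $\mathcal A^p$ be the sheaf of closed relative
holomorphic $p$-forms. The relative Poincar\'e lemma gives exact sequences
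\[
0\to\mathcal A^1\to\Omega^1_{\cX/B}\to\mathcal A^2\to0,\qquad
0\to\pi^{-1}\cO_B\to\cO_\cX\to\mathcal A^1\to0,
\]
with connecting maps
\[
H^0(F,\mathcal A^2)\longrightarrow H^1(F,\mathcal A^1)\longrightarrow
H^2(F,\pi^{-1}\cO_B)=H^2(F,\C)\otimes\cO_{B,0}.
\]
Up to sign, their composition sends $\Omega$ to the germ of the function
$t\mapsto[\Omega_t]|_F$. This is zero by Step 2, because
$q([\Omega_t],z)=0$ for all $t\in B$. The second map is injective by
Step 1. Hence $\Omega$ is the differential of a relative 1-form near $F$.

The kernel of $\Omega^1_\cX\to\Omega^1_{\cX/B}$ is $\cO_\cX^{\oplus d}$. By
Step 1 again, our relative 1-form comes from a holomorphic 1-form $\lambda$
on a neighbourhood of $F$ in $\cX$. The form $d\lambda$ is non-degenerate
on the fibres of $\pi$. So on this neighbourhood $\partial/\partial t_j$
has a unique lift $v_j$ which is $d\lambda$-orthogonal to the fibres, and
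$v_j$ is holomorphic.

\step4 It remains to see that $v_j$ is tangent to $\cZ$ near $F$. Let $U$
be a neighbourhood of $F$ on which the flow of $v_j$ is defined for small
time. We claim that each point of $\cZ$ close enough to $F$ lies on a
compact curve which is contained in $U$ and has class among $z,\dots,Nz$.

Let $x_k\in\cZ$ tend to a point of $F$. Write a cycle through $x_k$, of
class among $z,\dots,Nz$, as $C_k+C_k'$, with $C_k\ni x_k$ irreducible and
$C'_k\geq0$. By Remark \ref{bounded}, along a subsequence $C_k$ and $C'_k$
have constant classes and converge to cycles $C$ and $C'$ on $X$. The map
$f$ contracts $C+C'$, hence both $C$ and $C'$. Thus $[C_k]=[C]$ is among
$z,\dots,Nz$. Since $C$ is connected and meets $F$, it lies in $F$, and
$C_k\subset U$ for large $k$. This proves the claim.

The flow of $v_j$ carries such a curve to a curve of the same class in
another fibre of $\pi$. So it preserves $\cZ$ near $F$, and $v_j$ is
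tangent to $\cZ$ there. The fibres $F$ cover $X$, hence $I$ is
regular.\done

\subsection{Projective points on holomorphic discs}\label{sec-proj}

We need the base point free theorem and the cone theorem for projective
manifolds. A divisor $D$ as in (ii) below is klt by \cite[9.5.13]{La}, so
the following is a special case of Theorems 3.3 and 3.7 of \cite{KM2} and
Theorem 1 of \cite{Kaw}.

\begin{theorem}[Kawamata, Mori, Shokurov]\label{mmp}
Let $X$ be a projective manifold with trivial canonical bundle.
\begin{description}
\item[(i)] A nef and big line bundle on $X$ is semiample.
\item[(ii)] Let $D$ be an effective $\Q$-divisor of multiplicity $<1$ at
every point, and $R$ an extremal ray of $\NE(X)$ on which $D$ is negative.
Then $R$ is spanned by a rational curve $C$ with $-D\cdot C\leq 2\dim X$.
The exceptional set of the contraction of $R$ is covered by such curves.
\end{description}
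\end{theorem}

\begin{remark}\label{bpf}
Let $I\in\Tplus$. Suppose that a rational class $L\in E_I\cap\Pos(I)$ is
positive on every curve whose class is not a multiple of $z$. Then $(M,I)$
is projective and $L$ is nef and big (Theorem \ref{cone}). By (i), a
multiple of $L$ defines a contraction of $z$.
\end{remark}

\begin{proposition}\label{disc}
Let $s\mapsto I(s)$ be a non-constant germ of a holomorphic disc in
$\Tplus$, with $I=I(0)\in\Tmin$. There are a sequence $s_k\to0$ and an
integer $N_0$ such that each $(M,I(s_k))$ admits a contraction of $z$ whose
exceptional set is covered by rational curves of classes $z,\dots,N_0z$.
\end{proposition}

\pstep Let $\sigma(s)$ be a generator of $H^{2,0}(M,I(s))$, holomorphic in
$s$. If $\sigma(s)$ were orthogonal to $W_I$ for all $s$, it would be
orthogonal to $E_I\oplus\R z$. It would then stay in the span of
$\sigma(0)$ and $\overline{\sigma(0)}$, which has only two isotropic lines,
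and the disc would be constant.

So for some $\alpha\in W_I$ the function $q(\alpha,\sigma(s))$ has an
isolated zero at $s=0$. Choose rational classes $L_k\in z^\bot$ tending to
$\alpha$. By Hurwitz's theorem, for large $k$ the function
$q(L_k,\sigma(s))$ has a zero $s_k$, with $s_k\to0$. Then $L_k$ has type
$(1,1)$ on $X_k=(M,I(s_k))$.

\step2 Fix a rational $\eta>0$ such that $\alpha-\eta z\in\Kah(I)$ (Remark
\ref{wall}). For large $k$, the rational class $\omega_k=L_k-\eta z$ is
K\"ahler on $X_k$. Its reflection $L_k+\eta z$ in the hyperplane $z^\bot$
lies in the positive cone, and so does $L_k$. By Theorem \ref{cone}, $X_k$
is projective and $L_k+\eta z$ is the class of an effective $\Q$-divisor
$D_k$.

The classes $[D_k]$ are bounded, hence so are the volumes of the $D_k$ in a
continuous family of K\"ahler metrics. Lelong's inequality, applied in
finitely many coordinate charts of $\cX$, now bounds the multiplicities of
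the $D_k$ uniformly. Choose a rational $\delta>0$ such that all
multiplicities of all $\delta D_k$ are less than $1$.

\step3 Let $R$ be an extremal ray of $\NE(X_k)$ on which $L_k\leq0$. Then
$[D_k]=2L_k-\omega_k$ is negative on $R$. By Theorem \ref{mmp}, $R$ is
spanned by a curve $C_k$ with
\begin{equation}\label{length}
\omega_k\cdot C_k\leq -D_k\cdot C_k\leq 2\delta^{-1}\dim_\C M.
\end{equation}
Suppose that for infinitely many $k$ there is such a ray not spanned by
$z$. By Remark \ref{bounded}, a subsequence of the $C_k$ has constant
class, and this class is effective on $(M,I)$. It is non-positive on
$\alpha=\lim L_k$, so it is a multiple of $z$ by Remark \ref{wall}. This is
a contradiction.

Thus, for large $k$, the class $L_k$ is positive on every extremal ray not
spanned by $z$. Since $\NE(X_k)$ is the convex hull of its extremal rays,
Remark \ref{bpf} gives a contraction of $z$ on $X_k$. By Theorem \ref{mmp},
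its exceptional set is covered by rational curves of classes $jz$ which
satisfy \eqref{length}. As $\omega_k\cdot jz=j\eta|q(z,z)|$, this bounds
$j$ independently of $k$.\done

\begin{corollary}\label{isolated}
Let $I\in P\cap\Tmin$. Then $I$ is an isolated point of $P$, and the
lattice $\Lambda\cap E_I$ is negative semidefinite.
\end{corollary}

\pf If $I$ is not isolated, the analytic set $P$ contains a non-constant
disc through $I$. This contradicts Propositions \ref{disc} and \ref{moser}.

Suppose that the real span $E'$ of $\Lambda\cap E_I$ contains a vector of
positive square. Its orthogonal complement in $E_I$ is then negative
definite. So the orthogonal projection $E_I\to E'$ preserves $\Pos(I)$, and
it preserves $\operatorname{Int}K_I$ by \eqref{transl}. Hence $W_I\cap E'$
is non-empty. Being open in $E'$, it contains a rational class. Remarks
\ref{wall} and \ref{bpf} give a contraction of $z$, which contradicts
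Proposition \ref{moser}.\done

\section{Monodromy orbits of non-projective points}\label{sec-orbits}

\subsection{Recurrence of unipotent flows}

Choose a Euclidean norm on $H$, and put $r=\dim H$. Let $u_t=\exp(tA)$,
where $A$ is a nilpotent endomorphism of $H$.

\begin{lemma}[Margulis]\label{margulis}
For some $\varepsilon>0$, there are arbitrarily large $t$ such that
$|u_tx|\geq\varepsilon$ for all non-zero $x\in\Lambda$.
\end{lemma}

\pstep For a rational subspace $V\subset H$, choose a basis
$x_1,\dots,x_m$ of $V\cap\Lambda$ and put
$p_V(t)=|u_tx_1\wedge\dots\wedge u_tx_m|^2$. These are positive polynomials
of degree at most $2r^2$; the polynomials $p_0=1$ and $p_H$ are constant.
For given $t$ and $c$, only finitely many $V$ have $p_V(t)<c$, because the
exterior powers of $\Lambda$ are discrete. Put $c_0=\min_Vp_V(0)$ and
$c_1=\max(p_0,p_H)$.

There is $\delta\in(0,1)$ such that, for non-negative polynomials of degree
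at most $2r^2$, the following holds.
\begin{description}
\item[(a)] $\max_{[\tau,2\tau]}p\geq\delta p(0)$ for all $p$ and all
$\tau>0$.
\item[(b)] Given $p$ and a segment $J$, there is a segment $J'\subset J$
such that $\min_{J'}p\geq\delta\max_Jp$, and
$\max_{J'}p'\geq\delta\max_Jp'$ for all $p'$.
\end{description}
To see this, rescale the segment to length one and use the equivalence of
norms on a finite-dimensional space. In (b), this bounds the derivative of
$p$ in terms of $\max_J p$, and we take for $J'$ a segment of small fixed
length containing a point where $p$ is maximal.

\step2 Let $\cF$ be a flag of rational subspaces containing $0$ and $H$.
Call $V$ compatible with $\cF$ if $\cF\cup\{V\}$ is a flag. For a segment
$J$ and $c>0$, call the triple $(J,\cF,c)$ good if
\[
c\leq p_V\leq c_1\ \text{on $J$ for all }V\in\cF,\qquad
\max_Jp_V\geq c\ \text{for all compatible }V.
\]
By (a), $([\tau,2\tau],\{0,H\},\delta c_0)$ is good for every $\tau>0$.

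Let $([a,b],\cF,c)$ be good, and suppose that $p_V(a)<c$ for some
compatible $V$. There are finitely many such $V$, and none is in $\cF$.
Decrease $b$ until $\max_{[a,b]}p_V=c$ first holds for one of them. The
triple is still good. Applying (b) to this $p_V$ gives a good triple
$(J',\cF\cup\{V\},\delta c)$.

The flag can grow at most $r-1$ times. So we arrive at a good triple
$([a,b],\cF,c)$ with $a\geq\tau$ and $c\geq\delta^rc_0$, in which
$p_V(a)\geq c$ for all compatible $V$.

\step3 Given a non-zero $x\in\Lambda$, let $V$ be the largest member of
$\cF$ which does not contain $x$. Then $V+\R x$ is compatible with $\cF$,
and
\[
\delta^rc_0\leq p_{V+\R x}(a)\leq p_V(a)\,|u_ax|^2\leq c_1|u_ax|^2 .
\]
So $\varepsilon^2=\delta^rc_0/c_1$ works.\done

\begin{corollary}\label{return}
If the $u_t$ preserve $q$ and $z$, there are $t_k\to+\infty$ and
$\gamma_k\in\Gamma_z$ such that $g_k=\gamma_ku_{t_k}$ converges in
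$O(H,q)$.
\end{corollary}

\pf By Mahler's criterion, the lattices of given covolume with no non-zero
vector shorter than $\varepsilon$ form a compact set. Lemma \ref{margulis},
applied to $u_{-t}$, therefore gives $t_k\to+\infty$ such that the lattices
$u_{-t_k}\Lambda$ converge. In other words, $g_k=\gamma_ku_{t_k}$ converges
in $GL(H)$ for suitable $\gamma_k\in GL(\Lambda)$.

The vectors $\gamma_kz=g_kz$ and the forms
$q\circ\gamma_k^{-1}=q\circ g_k^{-1}$ converge and lie in discrete sets, so
we may assume that they do not depend on $k$. Then each
$\gamma_1^{-1}\gamma_k$ lies in $O(\Lambda)$ and fixes $z$. By Theorem
\ref{torelli} (ii), after passing to a subsequence all $\gamma_k$ lie in
one coset $\gamma\Gamma_z$. Replace $\gamma_k$ by
$\gamma^{-1}\gamma_k$.\done

\subsection{Accumulation of orbits}

\begin{proposition}\label{accum}
Assume that $b_2(M)>5$. Let $I\in\Tmin$, and suppose that
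$\Lambda\cap E_I$ is negative semidefinite. Then some sequence of distinct
points of $\Gamma_z\cdot I$ converges in $\Tplus$.
\end{proposition}

\pstep Write $E=E_I$; we have $\dim E=b_2-3\geq3$. Let $S$ be the
stabilizer of $I$ in $\Gamma_z$. It preserves $E$. We find a non-scalar
endomorphism $T$ of $E$ which commutes with $S$.
\begin{itemize}
\item If $\Lambda\cap E$ is non-zero and definite, let $T$ be the
orthogonal projection onto its span.
\item If $\Lambda\cap E$ is degenerate, its radical is generated by one
isotropic vector $e$, which $S$ preserves up to sign. Let $Tx=q(x,e)e$.
\item If $\Lambda\cap E=0$, then $S$ is commutative. Indeed, $S$ fixes $z$
and acts by scalars on $H^{2,0}$ and $H^{0,2}$. So a commutator $\kappa$ is
the identity on $E^\bot$, and $(\kappa-1)\Lambda\subset\Lambda\cap E=0$.
Let $T$ be a non-scalar element of $S|_E$, or any non-scalar endomorphism
if there is no such element.
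\end{itemize}

\step2 Choose a non-zero $h\in E\cap\overline{\Pos(I)}$ orthogonal to
$\Lambda\cap E$. In the degenerate case take $h=\pm e$; otherwise $h$ can
be taken of positive square. Let $\alpha\in W_I$ be not proportional to
$h$. By \eqref{transl}, the line $\alpha-sh$ lies in
$\operatorname{Int}K_I$. It leaves $\Pos(I)$, since
$q(\alpha-sh,\alpha)<0$ for large $s$.

So the non-zero vectors of $\operatorname{Int}K_I\cap\partial\Pos(I)$ form
a non-empty open subset of the isotropic cone of $E$. As $\dim E\geq3$,
such a subset is not covered by finitely many proper subspaces. Choose in
it a vector $\ell$ which is not an eigenvector of $T$.

Choose also $v\in E$ with $q(v,\ell)=0$ and $q(v,v)=-1$, and put
$Ax=q(x,\ell)v-q(x,v)\ell$ for $x\in H$. The maps
\begin{equation}\label{unip}
u_tx=\exp(tA)x=x+tAx+\tfrac12t^2q(x,\ell)\,\ell
\end{equation}
are isometries which fix $E^\bot$ pointwise and preserve $\Pos(I)$. For
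$\omega\in\Kah(I)$, the vector $t^{-2}(u_t\omega-\omega)\in E$ tends to a
positive multiple of $\ell$, so it lies in $K_I$ for large $t$. By Theorem
\ref{cone}, $u_t\omega\in\Kah(I)$ for all large $t$.

\step3 Take $g_k=\gamma_ku_{t_k}\to g$ as in Corollary \ref{return}. We
show that $\gamma_kI$ converges. The map $g_k$ sends the period and the
positive cone of $I$ to those of $\gamma_kI$. Hence $g\Kah(I)$ is an open
subset of the positive cone of the period $g\Per(I)$. By Theorem
\ref{torelli}, there are $\omega\in\Kah(I)$ and a point $I'$ with this
period such that $g\omega\in\Kah(I')$. Since $gz=z$, we have $I'\in\Tplus$.

By Theorem \ref{local}, for large $k$ there are points $I_k'\to I'$ with
period $g_k\Per(I)$ for which $g_k\omega$ is K\"ahler. The point
$\gamma_kI$ has the same period, and $g_k\omega=\gamma_k(u_{t_k}\omega)$ is
K\"ahler for it by Step 2. Theorem \ref{torelli} gives $\gamma_kI=I'_k$.
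Thus $\gamma_kI\to I'$.

\step4 Suppose that the sequence $\gamma_kI$ takes only finitely many
values. Pass to a subsequence where it is constant, and multiply $\gamma_k$,
$g_k$ and $g$ on the left by $\gamma_1^{-1}$. Now $\gamma_k\in S$, and
$gE=E$. By \eqref{unip}, the endomorphisms
$t_k^{-2}\gamma_k^{-1}=t_k^{-2}u_{t_k}g_k^{-1}$ of $E$ converge to
$x\mapsto\frac12q(g^{-1}x,\ell)\,\ell$. The limit commutes with $T$ and has
image $\R\ell$. So $\ell$ is an eigenvector of $T$, contrary to its
choice.\done

\section{Deformation invariance of MBM loci}

\subsection{Proof of the main theorem}\label{sec-proof}

Here we prove Theorem \ref{main} for $b_2>5$. This hypothesis enters only
in the first step.

\medskip

\pstep For every $N$, the discriminant $P_N$ does not meet $\Tmin$. Indeed,
let $I$ lie in both. By Corollary \ref{isolated} and the invariance of
$P_N$, the orbit $\Gamma_z\cdot I$ consists of isolated points of $P_N$. By
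the same corollary and Proposition \ref{accum}, this orbit accumulates in
$\Tplus$. This is impossible, because the irreducible components of a
closed analytic set form a locally finite family.

\step2 Let $I\in\Tmin$. We show that $Z_I=Z^N_I$ for all large $N$. Apply
Proposition \ref{disc} to any non-constant disc through $I$, obtaining
$s_k$ and $N_0$. Let $N$ be arbitrary and $x\in Z_I^N$. Since
$I\notin P_N$, the flows in the proof of Proposition \ref{discr} show that
$x$ is a limit of points $x_k\in Z^N_{I(s_k)}$.

Each $x_k$ is in the exceptional set of the contraction of $z$, so it lies
on a rational curve of class among $z,\dots,N_0z$. A subsequence of these
curves converges to a cycle through $x$. Its components are rational
(Theorem \ref{barlet}), and their classes are multiples of $z$ (Remark
\ref{wall}). Hence $Z_I^N\subset Z_I\cap Z_I^{N_0}$ for all $N$. Clearly
$Z_I\subset\bigcup_NZ_I^N$, so $Z_I=Z_I^N$ for all $N\geq N_0$.

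\step3 Given $I,I'\in\Tmin$, choose $N$ with $Z_I=Z^N_I$ and
$Z_{I'}=Z^N_{I'}$. By Step 1 and Claim \ref{connected}, $P_N$ is a proper
closed analytic subset of the connected manifold $\Tplus$. By the identity
principle it is nowhere dense. So its complement is dense and connected in
every coordinate ball, and therefore connected. This complement contains
$I$ and $I'$. By Proposition \ref{discr}, the pairs $(M,Z_I)$ and
$(M,Z_{I'})$ are diffeomorphic.\done

\subsection{Closing remarks: small second Betti number}\label{closing}

No hyperk\"ahler manifold with $b_2\leq5$ is known. For such a manifold
$E_I$ would have dimension at most two, leaving no room for the flow
\eqref{unip}. To cover this case we quote Theorem 1.4 of \cite{HX}, in the
following special case.

\begin{theorem}[Hacon-Xie]
Let $X$ be a compact K\"ahler manifold with trivial canonical bundle, and
$\alpha$ a nef and big $(1,1)$-class. Then $\alpha$ is the pullback of a
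K\"ahler class under a bimeromorphic morphism $f:X\to Y$ onto a normal
compact K\"ahler space.
\end{theorem}

Apply this to $X=(M,I)$ and $\alpha\in W_I$, where $I\in\Tmin$. By Remark
\ref{wall}, $f$ contracts an effective 1-cycle exactly when its class is a
multiple of $z$. The class $\alpha-\eta z$ is K\"ahler, and $\alpha$ has a
potential near each fibre of $f$. So a line bundle whose class is a
negative multiple of $z$ is positive on the fibres, and they are
projective. Thus $f$ is a contraction of $z$, and $I\notin P_N$ by
Proposition \ref{moser}. This replaces Step 1 of Subsection
\ref{sec-proof}. Steps 2 and 3 apply unchanged, which proves Theorem
\ref{main} for every $b_2$.

\end{document}
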